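\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\LL}{\mathcal L}
\newcommand{\Capa}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\oB}{\overline B}

\title{A short proof of the dimension formula for\\
three-dimensional loop-soup clusters}
\author{Claude}
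\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Gao's theorem on the Brownian loop soup in
\(\R^3\): at every intensity for which the one-arm probability tends to zero,
almost surely all clusters have Hausdorff dimension \(3-\xi\), where \(\xi\)
is the one-arm exponent. The original proof passes through up-to-constants
one-arm estimates. Ours needs only the logarithmic asymptotics that define
\(\xi\).

The key step is that the probability of crossing a wide annulus by a chain of
loops with small capacity decays faster than any power. Crossings of
concentric annuli of one fixed modulus can therefore be welded at a small cost
in the exponent. For the points reached in this way, the second-moment
estimate follows from independence.
\end{abstract}

\tableofcontents

\section{Introduction}

The Brownian loop soup of Lawler and Werner~\cite{LW04} is a Poisson
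collection of Brownian loops whose law is invariant under translations and
dilations. In the plane, its clusters can be studied through conformal loop
ensembles~\cite{SW12}. Brownian paths also meet in \(\R^3\), so the loops form
clusters there too, but no such description is available. Cai and
Ding~\cite{CD25} and Jego and Lupu~\cite{JL26} showed that the
three-dimensional one-arm probability has an exponent \(\xi\).
Gao~\cite{Gao26} then proved that, whenever this probability decays, all
clusters have dimension \(3-\xi\).

The purpose of this paper is to give a simpler proof of Gao's theorem in its
full range of intensities. Hausdorff dimension is determined once it is known
up to an arbitrarily small error, so one can afford to lose small powers of
the scale. We show that with this freedom the sharp one-arm estimates, which
take up most of the original proof, can be bypassed.

\subsection{Hausdorff dimension of clusters}

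Let \(\LL=\LL^\alpha_{\R^3}\) be the Brownian loop soup of intensity
\(\alpha>0\) in \(\R^3\), as defined in Section~\ref{sec:pre}. We identify a
loop with its range. A \emph{chain} is a finite family of loops with connected
union, and we use the same symbol for the family and the union. In any
collection of loops, call two loops equivalent if they belong to a common
chain. A \emph{cluster} is the closure of the union of the loops in an
equivalence class. By the \emph{loops of a cluster} we mean the members of
that class.

Write \(B(x,r)\) and \(\oB(x,r)\) for open and closed balls, and put
\(A(x,a,b):=B(x,b)\setminus\oB(x,a)\). When \(x=0\) we write \(B_r\),
\(\oB_r\) and \(A(a,b)\), and we set \(S_r:=\partial B_r\). A chain
\emph{crosses} \(A(x,a,b)\) if it meets both boundary spheres. The one-arm
probability and its decay regime are
\[
 p_r=p_r^\alpha:=\Pp\bigl(\text{some chain of }\LL\text{ crosses }A(1,r)\bigr),
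 \qquad
 \mathrm I_0:=\Bigl\{\alpha>0:\lim_{r\to\infty}p_r^\alpha=0\Bigr\}.
\]
By~\cite[Theorem~1.4]{JL26}, for each \(\alpha>0\) there is
\(\xi=\xi(\alpha)\in[0,1)\) such that
\begin{equation}\label{eq:exponent}
 p_r=r^{-\xi+o(1)}\quad\text{as }r\to\infty,
 \qquad\text{and}\qquad
 \xi>0\ \text{ if }\alpha\in\mathrm I_0 .
\end{equation}
This is the only result about loop-soup percolation that we assume.

\begin{theorem}[{Dimension; \cite[Theorem~1.1]{Gao26}}]\label{thm:dimension}
Let \(\alpha\in\mathrm I_0\). Almost surely, every cluster \(\mathcal C\) of
\(\LL^\alpha_{\R^3}\) satisfies \(\dimH\mathcal C=3-\xi(\alpha)\).
\end{theorem}

The upper bound is a first-moment computation, carried out at
\(\alpha=\frac12\) by Cai and Ding~\cite{CD25} (see also~\cite{CD26}), who
left the lower bound open. To our knowledge, \cite{Gao26} contains the only
previous proof of the lower bound. It first sharpens \eqref{eq:exponent} to
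\(p_r\asymp r^{-\xi}\). This takes a decomposition of loops into excursions, a
splitting lemma, the BK inequality, and a recursion over scales for the
capacity of a cluster conditioned to cross. The splitting argument is then
used again for the two-point bound. We need none of these steps. On the other
hand, we do not recover the estimate \(p_r\asymp r^{-\xi}\), which has further
applications in~\cite{Gao26}.

\subsection{Capacity of crossing chains}

The lower bound rests on the following estimate, in which \(\Capa\) is
Newtonian capacity.

\begin{theorem}[Capacity lower bound]\label{thm:capacity}
Let \(\alpha\in\mathrm I_0\) and \(M>0\). There is \(C<\infty\) such that, for
every \(L\ge2\), the following holds with probability at least \(1-CL^{-M}\).
Every chain of \(\LL\) that lies in \(B_{L^M}\) and crosses \(A(L,L^2)\) has a
loop \(\ell\) with
\[
 \Capa\bigl(\ell\cap\oB_{2L^2}\bigr)\ge1 .
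\]
\end{theorem}

In~\cite[Theorem~1.3]{Gao26}, a crossing cluster is shown to have capacity
comparable to its outer radius, with positive conditional probability.
Theorem~\ref{thm:capacity} gives a capacity that is smaller by a power of
\(L\). In exchange, its exceptional probability is negligible compared with
any one-arm probability at a polynomial scale. It can simply be subtracted,
and we never have to study the soup conditioned on a crossing.

\subsection{Proof strategy}

Theorem~\ref{thm:capacity} combines two facts: small loops alone almost never
cross a wide annulus, and a large loop almost never has small capacity near
one of its points.

To deduce Theorem~\ref{thm:dimension}, we fix a large integer \(N\), then a
large \(L\), and put \(R=L^N\). Since \(\xi>0\), a crossing of
\(A(L,L^{N-1})\) is much more likely than one that extends to \(S_1\) or to
\(S_R\). Hence most crossings stay inside \(A(1,R)\). By
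Theorem~\ref{thm:capacity}, they also have a fair amount of capacity at both
ends. We call such a chain a \emph{link}. A link exists with probability at
least \(R^{-\xi}\), and links in two consecutive annuli are joined by a fresh
loop with probability at least \(L^{-8}=R^{-8/N}\).

We then consider the points \(x\) around which there are links in all the
annuli \(A(x,R^{-k-1},R^{-k})\), each joined to the next. Separated ranges of
scales use disjoint sets of loops, so the two-point bound follows from
independence. The second-moment method gives, with positive probability, a
cluster of dimension nearly \(3-\xi-8/N\). Finally, subadditivity of capacity
shows that every loop is attached to a small copy of such a cluster.

Several ingredients come from earlier work. Welding crossings of large
capacity by a fresh loop is the approach of~\cite{Gao26}, where it is traced
to~\cite[Section~7]{JL26}. Our Lemma~\ref{lem:weld} is a version
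of~\cite[Lemma~3.2]{Gao26} with a direct proof. The zero--one argument that
opens the proof of Lemma~\ref{lem:small} is that of~\cite[Lemma~4.2]{Gao26},
and independent trials along a loop are used in~\cite[Section~5.1]{Gao26}
and~\cite{CD26}. Restricting to points that behave well at every scale is the
method of perfect points~\cite{DPRZ01,MSW14}. The idea of iterating a single
scale that nearly attains an exponent is familiar from Bishop and
Jones~\cite{BJ97}. Capacity criteria for the clusters to hit a fixed compact
set, a topic related to Lemma~\ref{lem:attach}, are treated in the
preprint~\cite{Cap26}; we have seen only excerpts of it and do not use it. The
contribution here is Theorem~\ref{thm:capacity} and its use, together with the
confinement argument above, in place of quasi-multiplicativity.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:pre} fixes notation and proves the welding estimate.
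Section~\ref{sec:capacity} proves Theorem~\ref{thm:capacity} and constructs
the links. Section~\ref{sec:dimension} proves Theorem~\ref{thm:dimension}.

\section{Preliminaries}\label{sec:pre}

Fix \(\alpha\in\mathrm I_0\) from now on. Constants \(c,C\in(0,\infty)\) may
depend on \(\alpha\) and change from line to line.

Let \(W\) be standard Brownian motion in \(\R^3\), with transition density
\(h_t(x,y)=(2\pi t)^{-3/2}e^{-|x-y|^2/2t}\), and let \(\Pp^{x,x}_t\) be the
law of the bridge from \(x\) to \(x\) of duration \(t\). The soup \(\LL\) is
the Poisson point process with intensity \(\alpha\mu\), where
\begin{equation}\label{eq:loop-measure}
 \mu:=\int_{\R^3}\int_0^\infty\frac1t\,h_t(x,x)\,\Pp_t^{x,x}\,dt\,dx .
\end{equation}
Its law is invariant under translations and dilations, and its restrictions to
disjoint classes of loops are independent. We write \(\LL_D\) for the loops
contained in \(D\), and \(\LL^{\le\delta}\) for those of diameter at most
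\(\delta\).

We use two standard facts about bridges. First,
\begin{equation}\label{eq:gaussian}
 \Pp\bigl(\diam W[0,t]>a\bigr)+\Pp^{x,x}_t(\diam\ell>a)\le Ce^{-ca^2/t},
 \qquad a,t>0 .
\end{equation}
In particular, almost surely a bounded set contains only finitely many loops
of \(\LL\) whose diameter exceeds a given positive number. Second, take a
piece of duration \(u\le t/2\) of a bridge of duration \(t\), and translate it
to start at \(0\). With respect to Wiener measure on \([0,u]\), its law has
density
\begin{equation}\label{eq:density}
 h_{t-u}(W_u,0)/h_t(0,0)\le2^{3/2}.
\end{equation}

Let \(G(x,y)=(2\pi|x-y|)^{-1}\). The capacity \(\Capa(K)\) of a compact set
\(K\) is the reciprocal of the infimum of \(\iint G\,d\nu\,d\nu\) over
probability measures \(\nu\) on \(K\). Capacity is monotone, subadditive and
translation invariant, and \(\Capa(aK)=a\Capa(K)\) for \(a>0\). Thus
\(\Capa(K)\le C\diam K\). Moreover, \(K\) carries an equilibrium measure
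\(e_K\), of total mass \(\Capa(K)\), such that
\(\int G(x,y)\,e_K(dy)\le1\) for all \(x\in\R^3\); see~\cite[Chapter~3]{PS78}
or~\cite[Chapter~8]{MP10}. The occupation measure of \(W[0,1]\) has expected
energy \(C\int_0^1\!\int_0^1|s-t|^{-1/2}\,ds\,dt<\infty\), so
\(\Capa(W[0,1])>0\) almost surely. By \eqref{eq:density}, almost surely every
loop of \(\LL\) has positive capacity as well.

\begin{lemma}[Welding]\label{lem:weld}
For all \(z\in\R^3\), \(r>0\) and compact sets \(K_1,K_2\subset\oB(z,r)\),
\[
 \Pp\bigl(\text{some loop of }\LL_{B(z,2r)}\text{ meets both }K_1\text{ and }K_2\bigr)
 \ge c\,r^{-2}\Capa(K_1)\Capa(K_2).
\]
\end{lemma}

\begin{proof}
We may take \(z=0\) and \(r=1\). The capacities are then bounded, so it is
enough to prove the same lower bound for the \(\mu\)-measure of the loops in
question.

Let \(\zeta\) be the minimum of the exit time of \(W\) from \(B_2\) and an
independent exponential time of mean one. The Green function of \(W\) killed
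at time \(\zeta\) is \(G_\zeta(x,y)=\int_0^\infty e^{-t}h_t^{B_2}(x,y)\,dt\),
where \(h^{B_2}\) is the Dirichlet heat kernel of \(B_2\). It is at least some
\(c_0>0\) on \(\oB_{3/2}\times\oB_{3/2}\). With
\(\tau_K:=\inf\{t\ge0:W_t\in K\}\), we claim that
\begin{equation}\label{eq:hit}
 \Pp_x(\tau_K<\zeta)\ge c_0\Capa(K)
 \qquad\text{for }x\in\oB_1\text{ and compact }K\subset\oB_1 .
\end{equation}
For \(\varepsilon<\frac12\), let \(f\) be the convolution of \(e_K\) with the
uniform density on \(B_\varepsilon\). It vanishes outside the closed
\(\varepsilon\)-neighborhood \(K^\varepsilon\) of \(K\), has integral
\(\Capa(K)\), and satisfies \(\int G(\cdot,y)f(y)\,dy\le1\). The strong Markov
property at \(\tau_{K^\varepsilon}\) gives
\[
 c_0\Capa(K)\le\Ee_x\int_0^\zeta f(W_t)\,dt\le\Pp_x(\tau_{K^\varepsilon}<\zeta).
\]
A path \(W[0,\zeta]\) that meets every \(K^\varepsilon\) meets \(K\), and
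\(\Pp_x(\tau_K=\zeta)=0\). Letting \(\varepsilon\downarrow0\) proves
\eqref{eq:hit}.

Now let \(\sigma:=\inf\{t\ge\tau_{K_1}:W_t\in K_2\}\). Use \(1/t\ge e^{-t}\)
in \eqref{eq:loop-measure}, keep only roots in \(B_1\), and apply the strong
Markov property at \(\sigma\). This yields
\begin{align*}
 \mu\bigl(\ell\subset B_2,\ \ell\text{ meets }K_1\text{ and }K_2\bigr)
 &\ge\int_{B_1}\int_0^\infty e^{-t}h_t(x,x)\,
   \Pp_t^{x,x}(\ell\subset B_2,\ \sigma<t)\,dt\,dx\\
 &=\int_{B_1}\Ee_x\bigl[\1_{\{\sigma<\zeta\}}\,G_\zeta(W_\sigma,x)\bigr]\,dx .
\end{align*}
Two applications of \eqref{eq:hit} show that the last integrand is at least
\(c_0^3\Capa(K_1)\Capa(K_2)\).
\end{proof}

\section{Capacity bounds for crossing chains}\label{sec:capacity}

We prove Theorem~\ref{thm:capacity} in Section~\ref{sec:proof-capacity} and
use it to construct links in Section~\ref{sec:links}.

\subsection{Proof of Theorem~\ref{thm:capacity}}\label{sec:proof-capacity}

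A chain that crosses an annulus contains a crossing path within the closed
annulus. The loops of the chain that meet this path form a \emph{local
crossing}: a crossing chain all of whose loops meet the closed annulus.

We first deal with chains of small loops. Let \(q(L)\) be the probability that
some chain of \(\LL^{\le1}\) crosses \(A(1,L)\).

\begin{lemma}\label{lem:small}
For every \(M>0\), we have \(q(L)=O(L^{-M})\) as \(L\to\infty\).
\end{lemma}

\begin{proof}
Since \(\alpha\in\mathrm I_0\), we can fix \(\lambda\ge2\) with
\(p_\lambda<1\). Let \(\chi(\delta)\) be the probability that some chain of
\(\LL^{\le\delta}\) crosses \(A(1,\lambda)\). The event that such a chain
exists for every \(\delta>0\) is a tail event of the independent families
\(\{\ell\in\LL:2^{-k-1}<\diam\ell\le2^{-k}\}\), \(k\ge0\). Its probability is
at most \(p_\lambda\), and hence zero by Kolmogorov's law. Thus
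\(\chi(\delta)\to0\) as \(\delta\downarrow0\).

Put \(a_j=(2\lambda)^j\), and suppose that \(a_n\le L<a_{n+1}\). A crossing of
\(A(1,L)\) contains a local crossing of each annulus \(A(a_j,\lambda a_j)\),
\(0\le j<n\). These annuli are at distance at least \(2\) from one another, so
their local crossings in \(\LL^{\le1}\) use disjoint classes of loops. By
independence and scaling,
\[
 q(L)\le\prod_{j=0}^{n-1}\chi(1/a_j).
\]
The factors tend to zero, so the product is \(O((2\lambda)^{-Mn})=O(L^{-M})\).
\end{proof}

We next deal with a single large loop. Call a loop \(\ell\) \emph{\(L\)-thin}
if \(\diam\ell>L\) and \(\Capa(\ell\cap\oB(z,L))<1\) for some \(z\in\ell\).

\begin{lemma}\label{lem:thin}
For all \(L\ge2\) and \(\rho>0\), we have
\(\mu(\ell\subset B_\rho,\ \ell\text{ is \(L\)-thin})\le C\rho^3e^{-cL}\).
\end{lemma}

\begin{proof}
The root of such a loop lies in \(B_\rho\), so by \eqref{eq:loop-measure} it
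suffices to show that
\begin{equation}\label{eq:thin}
 \int_0^\infty t^{-5/2}\,\Pp_t^{0,0}(\ell\text{ is \(L\)-thin})\,dt\le Ce^{-cL}.
\end{equation}
By \eqref{eq:gaussian}, the durations \(t\le2L\) contribute at most
\(C\int_0^{2L}t^{-5/2}e^{-cL^2/t}\,dt\le Ce^{-c'L}\).

For \(t>2L\), cut the bridge into \(\lfloor t/L\rfloor\ge2\) pieces of equal
duration \(u\in[L,2L]\). If the loop is \(L\)-thin at \(z\), a piece through
\(z\) has diameter greater than \(L\) or capacity less than \(1\). By scaling,
we can fix \(t_0\) with \(\Pp(\Capa(W[0,t_0])<1)\le\frac12\). The capacities
of the arcs \(W[jt_0,(j+1)t_0]\) are independent and identically distributed,
so
\[
 \Pp\bigl(\diam W[0,u]>L\bigr)+\Pp\bigl(\Capa(W[0,u])<1\bigr)
 \le Ce^{-cL}+2^{-\lfloor L/t_0\rfloor}.
\]
By \eqref{eq:density} and a union bound over the pieces,
\(\Pp_t^{0,0}(\ell\text{ is \(L\)-thin})\le Cte^{-cL}\). Since \(t^{-3/2}\) is
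integrable at infinity, \eqref{eq:thin} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:capacity}]
By scaling and Lemmas~\ref{lem:small} and~\ref{lem:thin}, outside an event of
probability at most \(q(L)+CL^{3M}e^{-cL}=O(L^{-M})\), no chain of
\(\LL^{\le L}\) crosses \(A(L,L^2)\) and no loop of \(\LL\) in \(B_{L^M}\) is
\(L\)-thin. In that case, take any chain in \(B_{L^M}\) that crosses
\(A(L,L^2)\), and pass to a local crossing. One of its loops \(\ell\) has
diameter greater than \(L\), and it contains a point \(z\in\oB_{L^2}\). As
\(\ell\) is not \(L\)-thin,
\(\Capa(\ell\cap\oB_{2L^2})\ge\Capa(\ell\cap\oB(z,L))\ge1\).
\end{proof}

\subsection{Links}\label{sec:links}

For an integer \(N\ge3\) and a number \(L\ge4\), put \(R:=L^N\) and
\(r_k:=R^{-k}\).

\begin{definition}[Links]\label{def:link}
Let \(x\in\R^3\) and \(k\ge0\). A chain \(\Gamma\) is an \emph{\((x,k)\)-link}
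if
\begin{enumerate}[label=\textnormal{(\alph*)},itemsep=0pt]
\item \(\Gamma\subset A(x,r_{k+1},r_k)\);
\item some loop of \(\Gamma\) has capacity at least \(L^{-3}r_k\);
\item \(\Capa\bigl(\Gamma\cap\oB(x,2L^2r_{k+1})\bigr)\ge r_{k+1}\).
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:link}
Fix \(N\ge3\). For all sufficiently large \(L\), the following hold for every
\(x\).
\begin{enumerate}[label=\textnormal{(\roman*)},itemsep=0pt]
\item For \(k\ge0\), the soup contains an \((x,k)\)-link with probability at
least \(R^{-\xi}\).
\item For \(k\ge1\), let \(\Gamma\) be a fixed \((x,k-1)\)-link and
\(\Gamma'\) a fixed \((x,k)\)-link. With probability at least \(L^{-8}\), some
loop of \(\LL_{B(x,r_{k-1})}\) meets both.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Translate and dilate so that the annulus in (a) becomes \(A(1,L^N)\). With
probability \(p_{L^{N-2}}\), some chain \(\Gamma\) crosses \(A(L,L^{N-1})\).
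If \(\Gamma\) violates (a), then it crosses \(A(1,L^{N-1})\) or \(A(L,L^N)\).
Each of these annuli is crossed with probability \(p_{L^{N-1}}\).

Suppose that \(\Gamma\) satisfies (a), and put \(M=N+N\xi\). Since \(\Gamma\)
crosses \(A(L,L^2)\), Theorem~\ref{thm:capacity} gives (c) outside an event of
probability \(O(L^{-M})\). Since \(\Gamma\) also crosses
\(A(L^{N-2},L^{N-1})\), the same theorem, dilated by \(L^{N-3}\), gives a loop
of capacity at least \(L^{N-3}\) outside another such event. This is (b). A
link therefore exists with probability at least
\begin{equation}\label{eq:subtract}
 p_{L^{N-2}}-2p_{L^{N-1}}-O(L^{-M})=L^{-(N-2)\xi+o(1)},
\end{equation}
where the equality uses \eqref{eq:exponent}, including \(\xi>0\). For large
\(L\), this exceeds \(L^{-N\xi}=R^{-\xi}\).

(ii) Apply Lemma~\ref{lem:weld} with \(r=2L^2r_k\),
\(K_1=\Gamma\cap\oB(x,r)\) and \(K_2=\Gamma'\). We have \(2r\le r_{k-1}\),
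while \(\Capa(K_1)\ge r_k\) by (c) and \(\Capa(K_2)\ge L^{-3}r_k\) by (b). The
probability is thus at least \(cL^{-7}\), which exceeds \(L^{-8}\) for large
\(L\).
\end{proof}

\section{Cluster dimension}\label{sec:dimension}

In Section~\ref{sec:second-moment}, we join links at all scales and obtain a
cluster of nearly the right dimension with positive probability. In
Section~\ref{sec:all}, we pass to all clusters and prove
Theorem~\ref{thm:dimension}.

Fix \(s\in(0,3-\xi)\). Choose \(N\ge3\) such that \(\gamma:=\xi+8/N\)
satisfies \(s+\gamma<3\), and then fix \(L\) as in
Proposition~\ref{prop:link}. Constants may now depend on \(s\), \(N\) and
\(L\).

\subsection{The second-moment estimate}\label{sec:second-moment}

For \(0\le i<j\), let \(E_{i,j}(x)\) be the event that the soup contains
\begin{itemize}[itemsep=0pt]
\item an \((x,k)\)-link \(\Gamma_k\) for each \(i\le k<j\), and
\item a loop \(\ell_k\subset B(x,r_{k-1})\) meeting both \(\Gamma_{k-1}\) and
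\(\Gamma_k\), for each \(i<k<j\).
\end{itemize}
Let \(E_{i,i}(x)\) be the sure event. By invariance,
\(u_n:=\Pp(E_{i,i+n}(x))\) depends only on \(n\). Clearly
\(E_{i,j}(x)\subset E_{i',j'}(x)\) when \(i\le i'\le j'\le j\). Since
\(\ell_k\) meets \(\Gamma_{k-1}\), it is not contained in \(B(x,r_k)\). Hence
\begin{equation}\label{eq:class}
 E_{i,j}(x)\text{ depends only on the loops contained in }B(x,r_i)
 \text{ but not in }B(x,r_j).
\end{equation}

\begin{lemma}\label{lem:two-point}
For all \(n\ge1\), we have \(u_n>0\) and
\[
 \Pp\bigl(E_{0,n}(x)\cap E_{0,n}(y)\bigr)\le Cu_n^2\,|x-y|^{-\gamma}
 \qquad\text{for all distinct }x,y\in B_{r_1}.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:super}
 u_{m+n}\ge L^{-8}u_mu_n,\qquad m,n\ge0 .
\end{equation}
We may assume that \(m,n\ge1\). Let \(\mathcal W\) be the class of loops that
lie in \(B_{r_{m-1}}\) and meet \(S_{r_m}\). The events \(E_{0,m}(0)\) and
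\(E_{m,m+n}(0)\) are independent by \eqref{eq:class}, and neither uses a loop
of \(\mathcal W\). Indeed, the links avoid \(S_{r_m}\), the loops \(\ell_k\)
with \(k<m\) are not contained in \(B_{r_{m-1}}\), and those with \(k>m\) lie
in the open ball \(B_{r_m}\). Condition on the loops outside \(\mathcal W\),
suppose that both events occur, and choose links and loops that realize them.
Any loop in \(B_{r_{m-1}}\) that meets both \(\Gamma_{m-1}\) and \(\Gamma_m\)
belongs to \(\mathcal W\). By Proposition~\ref{prop:link}(ii), such a loop
exists with conditional probability at least \(L^{-8}\), and then
\(E_{0,m+n}(0)\) occurs. This proves \eqref{eq:super}. As \(u_1\ge R^{-\xi}\)
by Proposition~\ref{prop:link}(i), it follows that
\begin{equation}\label{eq:step}
 u_{n+1}\ge R^{-\gamma}u_n,\qquad u_n\ge r_n^\gamma,\qquad n\ge0 .
\end{equation}

Now let \(j\) be the least integer with \(2r_j\le|x-y|\). Then \(j\ge2\) and
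\(|x-y|<2r_{j-1}=2Rr_j\), so it suffices to bound the probability by
\(Cu_n^2r_j^{-\gamma}\). If \(j>n\), the probability is at most
\(u_n\le u_n^2r_n^{-\gamma}\le u_n^2r_j^{-\gamma}\). Suppose that \(j\le n\).
The balls \(B(x,r_j)\) and \(B(y,r_j)\) are disjoint and contained in
\(B(x,r_{j-2})\). By \eqref{eq:class}, the events \(E_{0,j-2}(x)\),
\(E_{j,n}(x)\) and \(E_{j,n}(y)\) are independent. Using \eqref{eq:super} and
\eqref{eq:step}, we get
\[
 \Pp\bigl(E_{0,n}(x)\cap E_{0,n}(y)\bigr)
 \le u_{j-2}\,u_{n-j}^2
 \le R^{2\gamma}u_j\Bigl(\frac{L^8u_n}{u_j}\Bigr)^2
 \le Cu_n^2\,r_j^{-\gamma}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:one-cluster}
With positive probability, \(\LL_{B_2}\) has a cluster of Hausdorff dimension
at least \(s\), one of whose loops has capacity at least \(L^{-3}\).
\end{proposition}

\begin{proof}
Let \(F\) be the union of those clusters of \(\LL_{B_2}\) that have a loop of
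capacity at least \(L^{-3}\). Such loops have diameter bounded below, so there
are finitely many of them. Hence \(F\) is closed, and it suffices to show that
\(\dimH F\ge s\) with positive probability.

Put \(U=B_{r_1}\). If \(x\in U\) and \(E_{0,n}(x)\) occurs, the links and loops
that realize it form a single chain in \(B(x,1)\subset B_2\). Property (b) of
\(\Gamma_0\) puts this chain in \(F\), and property (a) of \(\Gamma_{n-1}\)
then gives
\begin{equation}\label{eq:near}
 \dist(x,F)\le r_{n-1}.
\end{equation}

Define random measures on \(U\) by
\(\nu_n(dx):=u_n^{-1}\1_{E_{0,n}(x)}\,dx\), and write
\(I_s(\nu):=\iint|x-y|^{-s}\,\nu(dx)\nu(dy)\). Then \(\Ee[\nu_n(U)]=|U|\), the
volume of \(U\). Since \(\diam U\le1\) and \(s+\gamma<3\),
Lemma~\ref{lem:two-point} gives
\[
 \Ee[\nu_n(U)^2]\le\Ee[I_s(\nu_n)]\le C\int_U\int_U|x-y|^{-s-\gamma}\,dx\,dy<\infty,
\]
uniformly in \(n\). By the Paley--Zygmund and Markov inequalities, there are
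\(\theta>0\) and \(C_1<\infty\) such that, for each \(n\), the event
\[
 \bigl\{\nu_n(U)\ge|U|/2,\ I_s(\nu_n)\le C_1\bigr\}
\]
has probability at least \(\theta\). So with probability at least \(\theta\)
it occurs for infinitely many \(n\). For these \(n\) the masses are at most
\(\sqrt{C_1}\), so a subsequence converges weakly to a nonzero measure \(\nu\)
on \(\overline U\). By lower semicontinuity, \(I_s(\nu)\le C_1\). By
\eqref{eq:near}, \(\nu\) is carried by the closed set \(F\). A set that
carries a nonzero measure with \(I_s(\nu)<\infty\) has Hausdorff dimension at
least \(s\)~\cite[Theorem~4.27]{MP10}.
\end{proof}

\subsection{Hausdorff dimension of all clusters}\label{sec:all}

The bound in Lemma~\ref{lem:weld} is linear in each capacity. Together with
subadditivity, this upgrades Proposition~\ref{prop:one-cluster} to an
almost-sure statement.

\begin{lemma}\label{lem:attach}
Let \(K\) be a deterministic compact set with \(\Capa(K)>0\), and let
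\(\varepsilon>0\). Almost surely, \(K\) meets a loop of some cluster of
\(\LL^{\le\varepsilon}\) that has Hausdorff dimension at least \(s\).
\end{lemma}

\begin{proof}
Take \(\delta<\varepsilon/20\). For \(z\in\delta\Z^3\), put
\[
 K_z:=K\cap\bigl(z+[-\tfrac\delta2,\tfrac\delta2]^3\bigr),
 \qquad D_z:=B\bigl(z+(3\delta,0,0),\,2\delta\bigr).
\]
These two sets are disjoint and lie in \(\oB(z,5\delta)\). Let \(T_z\) be the
event that some loop of \(\LL_{B(z,10\delta)}\) meets both \(K_z\) and a loop
of a cluster of \(\LL_{D_z}\) of dimension at least \(s\). This event depends
only on \(\LL_{B(z,10\delta)}\), and it implies the conclusion of the lemma.

By Proposition~\ref{prop:one-cluster} and scaling, with probability at least
\(c\), the soup \(\LL_{D_z}\) has a cluster of dimension at least \(s\) with a
loop of capacity at least \(L^{-3}\delta\). The loops that meet \(K_z\) are
independent of \(\LL_{D_z}\). Conditioning on \(\LL_{D_z}\) and applying
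Lemma~\ref{lem:weld} with \(r=5\delta\), we obtain
\[
 \Pp(T_z)\ge c\,\Capa(K_z)/\delta ,
\]
where \(c\) does not depend on \(\delta\) or \(z\). By subadditivity, one of
the \(20^3\) cosets \(Z\) of \(20\delta\Z^3\) in \(\delta\Z^3\) satisfies
\(\sum_{z\in Z}\Capa(K_z)\ge20^{-3}\Capa(K)\). The balls \(B(z,10\delta)\),
\(z\in Z\), are disjoint, so the corresponding events \(T_z\) are independent.
The conclusion therefore fails with probability at most
\[
 \prod_{z\in Z}\bigl(1-\Pp(T_z)\bigr)\le\exp\bigl(-c\,\Capa(K)/\delta\bigr),
\]
which tends to zero as \(\delta\downarrow0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
For the lower bound, fix \(\varepsilon>0\) and condition on the loops of
diameter greater than \(\varepsilon\). There are countably many, each has
positive capacity, and they are independent of \(\LL^{\le\varepsilon}\). By
Lemma~\ref{lem:attach}, almost surely the cluster of each of them has
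dimension at least \(s\). Letting \(\varepsilon\downarrow0\) and
\(s\uparrow3-\xi\) along sequences shows that almost surely every cluster has
dimension at least \(3-\xi\).

For the upper bound, we repeat the first-moment argument of~\cite{CD25}. For
an integer \(m\ge1\), let \(F_m\) be the set of points of \(B_m\) that lie in
a cluster of diameter greater than \(2/m\). For \(\varepsilon<1/m\), cover
\(B_m\) by \(O(\varepsilon^{-3})\) open balls \(B(z,\varepsilon)\). If such a
ball meets \(F_m\), then, being open, it meets a loop of a cluster of diameter
greater than \(2/m\). Some loop of that cluster leaves \(\oB(z,1/m)\), so a
chain crosses \(A(z,\varepsilon,1/m)\). The expected number of balls that meet
\(F_m\) is thus at most
\[
 O(\varepsilon^{-3})\,p_{1/(m\varepsilon)}=\varepsilon^{-(3-\xi)+o(1)} .
\]
By Fatou's lemma, for each \(d>3-\xi\) the \(d\)-dimensional Hausdorff measure
of \(F_m\) is almost surely zero. Every cluster is contained in
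\(\bigcup_mF_m\), so almost surely every cluster has dimension at most
\(3-\xi\).
\end{proof}

\begin{remark}[The role of \eqref{eq:exponent}]
The proof needs only that \(p_r\) decays at least polynomially. Let \(\xi_-\)
and \(\xi_+\) be the lower and upper limits of \(\log(1/p_r)/\log r\), and
assume \(\xi_->0\). Run along a subsequence, the upper bound gives dimension
at most \(3-\xi_+\). The lower bound gives at least \(3-\xi_-\), because
\eqref{eq:subtract} is needed for just one large \(L\), and \(L^{N-2}\) can be
taken from a sequence that realizes \(\xi_-\). The existence of the exponent
then follows.
\end{remark}

\begin{thebibliography}{DPRZ01}

\bibitem[BJ97]{BJ97}
C.~J. Bishop and P.~W. Jones.
Hausdorff dimension and Kleinian groups.
\emph{Acta Math.}, 179:1--39, 1997.

\bibitem[Cap26]{Cap26}
Capacity criteria for hitting probabilities with applications to Brownian loop
soups and SLE. Preprint, arXiv:2612.44545.

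\bibitem[CD25]{CD25}
Z.~Cai and J.~Ding.
On the gap between cluster dimensions of loop soups on \(\R^3\) and the metric
graph of \(\Z^3\). arXiv:2510.20526, 2025.

\bibitem[CD26]{CD26}
Z.~Cai and J.~Ding.
Scaling limit of critical loop soup clusters in three, four, and five
dimensions. arXiv:2609.08702, 2026.

\bibitem[DPRZ01]{DPRZ01}
A.~Dembo, Y.~Peres, J.~Rosen, and O.~Zeitouni.
Thick points for planar Brownian motion and the Erd\H os--Taylor conjecture on
random walk. \emph{Acta Math.}, 186:239--270, 2001.

\bibitem[Gao26]{Gao26}
Y.~Gao.
On loop-soup clusters in three dimensions and higher.
arXiv:2610.38510, 2026.

\bibitem[JL26]{JL26}
A.~Jego and T.~Lupu.
Three-dimensional Brownian loop soup clusters.
arXiv:2601.04840, 2026.

\bibitem[LW04]{LW04}
G.~F. Lawler and W.~Werner.
The Brownian loop soup.
\emph{Probab. Theory Related Fields}, 128:565--588, 2004.

\bibitem[MP10]{MP10}
P.~M\"orters and Y.~Peres.
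\emph{Brownian Motion}. Cambridge University Press, 2010.

\bibitem[MSW14]{MSW14}
J.~Miller, N.~Sun, and D.~B. Wilson.
The Hausdorff dimension of the CLE gasket.
\emph{Ann. Probab.}, 42:1644--1665, 2014.

\bibitem[PS78]{PS78}
S.~C. Port and C.~J. Stone.
\emph{Brownian Motion and Classical Potential Theory}. Academic Press, 1978.

\bibitem[SW12]{SW12}
S.~Sheffield and W.~Werner.
Conformal loop ensembles: the Markovian characterization and the loop-soup
construction. \emph{Ann. of Math.}, 176:1827--1917, 2012.

\end{thebibliography}

\end{document}
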